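\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\orig}{\mathbf{0}}
\newcommand{\eb}{\mathbf{e}}
\def\coloneqq{\mathrel{\mathop:}=}

\title{Sharp universal inequalities in Ehrhart Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine all triples $(h_1^*,h_2^*,h_3^*)$ that occur in the $h^*$-vector of a lattice polytope of any dimension and degree: they are exactly those which satisfy Scott's inequality or $h_1^*+1\le h_2^*+h_3^*$.
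We also prove universal results at every index $k$.
If $h^*_{k+1}=\cdots=h^*_{2k-1}=0$, then $\sum_{i\le k}h_i^*t^i$ is again an $h^*$-polynomial, which answers two questions of Higashitani.
If $h_k^*\neq0$, then $h_0^*+\cdots+h^*_{k-1}$ is bounded linearly in $h_k^*,\ldots,h^*_{2k-1}$, and Stanley's inequalities have an analogue in which $k$ takes the place of the degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Background and main results}
Let $N\cong\Z^d$ be a lattice, and let $P\subset N_\R\coloneqq N\otimes_\Z\R$ be a $d$-dimensional \emph{lattice polytope}, that is, the convex hull of finitely many points of $N$. By results of Ehrhart \cite{Ehr62} and Stanley \cite{Sta80}, we can write
\[
\sum_{i\ge0}|iP\cap N|\,t^i=\frac{h_P^*(t)}{(1-t)^{d+1}},\qquad h_P^*(t)=h_0^*+h_1^*t+\cdots+h_s^*t^s,
\]
with nonnegative integers $h_i^*=h_i^*(P)$, where $h_0^*=1$, $h_s^*\ne0$ and $s\le d$. One calls $h_P^*(t)$ the \emph{$h^*$-polynomial} of $P$, its list of coefficients the \emph{$h^*$-vector}, and $s$ the \emph{degree} of $P$. We put $h_i^*=0$ for $i>s$.

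Following Balletti--Higashitani \cite{BH18}, a relation among the $h_i^*$ is \emph{universal} if it involves neither the dimension nor the degree of $P$. To find all universal relations among the first $k$ coefficients is to answer the following question, which goes back to Nill (see \cite[Question~2.2]{BH18}).

\begin{quest}\label{question}
For which nonnegative integers $h_1^*,\ldots,h_k^*$ is there a lattice polytope whose $h^*$-polynomial begins with $1+h_1^*t+\cdots+h_k^*t^k$?
\end{quest}

For $k\le2$ there is no restriction \cite[Proposition~2.5]{BH18}. The first restrictions originate in the work of Scott \cite{Sco76} on polygons, which was completed to a description of the $h^*$-polynomials of degree two.

\begin{thm}[Treutlein {\cite[Theorem~2]{Tre10}}, Henk--Tagami {\cite[Proposition~1.10]{HT09}}]\label{thm:degree2}
A polynomial $1+h_1^*t+h_2^*t^2\in\Z_{\ge0}[t]$ is the $h^*$-polynomial of a lattice polytope if and only if
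\begin{equation}\label{eq:scott}
h_2^*=0,\qquad\text{or}\qquad h_1^*\le3h_2^*+3,\qquad\text{or}\qquad(h_1^*,h_2^*)=(7,1).
\end{equation}
Up to unimodular equivalence, the polytopes with $h^*$-polynomial $1+7t+t^2$ are the iterated lattice pyramids over $\conv(\{\orig,3\eb_1,3\eb_2\})$.
\end{thm}

Condition \eqref{eq:scott} is known as \emph{Scott's inequality}. Balletti and Higashitani proved that it persists in higher degree as soon as one coefficient vanishes.

\begin{thm}[{\cite[Theorem~1.4]{BH18}}]\label{thm:BH}
Every lattice polytope with $h_3^*=0$ satisfies Scott's inequality.
\end{thm}

Our main result removes the hypothesis on $h_3^*$ and settles Question~\ref{question} for $k=3$. Recall that the \emph{spanning polytope} $\widetilde P$ is $P$ regarded with respect to the affine lattice generated by $P\cap N$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $h_1^*,h_2^*,h_3^*$ be nonnegative integers. There is a lattice polytope $P$ whose $h^*$-polynomial begins with $1+h_1^*t+h_2^*t^2+h_3^*t^3$ if and only if at least one of the following conditions holds:
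\begin{enumerate}
\item\label{main:1} $h_2^*=0$;
\item\label{main:2} $h_1^*\le3h_2^*+3$;
\item\label{main:3} $h_1^*=7$ and $h_2^*=1$;
\item\label{main:4} $h_1^*+1\le h_2^*+h_3^*$.
\end{enumerate}
Moreover, if \eqref{main:3} holds and \eqref{main:4} fails, then $\widetilde P$ is an iterated lattice pyramid over $\conv(\{\orig,3\eb_1,3\eb_2\})$.
\end{thm}

When $h_3^*=0$, condition \eqref{main:4} implies \eqref{main:2}, and we recover Theorem~\ref{thm:BH}.

We then pass from the index $2$ to an arbitrary index $k$. Theorem~\ref{thm:BH} says that the part of $h_P^*(t)$ before a gap at $h_3^*$ is itself an $h^*$-polynomial. Higashitani \cite[Corollary~1.7]{Hig18} proved such a statement for \emph{simplices} with $h_{k+1}^*=\cdots=h_{2k}^*=0$, where $k\ge3$. He asked whether it holds for all lattice polytopes, and whether the assumption $h_{2k}^*=0$ can be dropped \cite[Questions~5.1 and~5.2]{Hig18}. We answer both questions positively.

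\begin{thm}\label{thm:gap}
Let $k\ge2$, and let $P$ be a lattice polytope with $h_{k+1}^*=\cdots=h_{2k-1}^*=0$. Then $\sum_{i=0}^kh_i^*t^i$ is the $h^*$-polynomial of a lattice polytope. More precisely, either it is $1+h_k^*t^k$, or it is the $h^*$-polynomial of $P$ with respect to a sublattice of $N$.
\end{thm}

Without any gap, we still obtain an inequality of the same shape as in Theorem~\ref{thm:main}. For $k\ge2$ set
\begin{equation}\label{eq:ck}
c_k\coloneqq\sup_Q\frac{h_0^*(Q)+\cdots+h_{k-1}^*(Q)}{h_k^*(Q)+\cdots+h_{2k-2}^*(Q)},
\end{equation}
where $Q$ runs over the lattice polytopes of degree at most $2k-2$ with $h_k^*(Q)\ne0$. For instance, $c_2=8$ by Theorem~\ref{thm:degree2}.

\begin{thm}\label{thm:allk}
For each $k\ge2$ the number $c_k$ is finite, and every lattice polytope satisfies at least one of the following conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{allk:1} $h_k^*=0$;
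\item\label{allk:2} $h_0^*+\cdots+h_{k-1}^*\le c_k\,(h_k^*+\cdots+h_{2k-2}^*)$;
\item\label{allk:3} $h_0^*+\cdots+h_{k-1}^*\le h_k^*+\cdots+h_{2k-1}^*$.
\end{enumerate}
The statement is false for any constant smaller than $c_k$.
\end{thm}

This is a universal and linear version of the theorem of Haase--Nill--Payne \cite{HNP09} that the degree and the leading coefficient bound the whole $h^*$-vector. Our last result is a universal version of Stanley's inequalities \eqref{eq:stanley}, which are the case where $k$ is the degree of $P$.

\begin{thm}\label{thm:stanley}
Let $P$ be a lattice polytope with $h_k^*\ne0$. Then for every $j\ge0$ there is an integer $\ell\ge0$ with $\ell\le k\le\ell+j$ and
\[
h_0^*+h_1^*+\cdots+h_j^*\le h_\ell^*+h_{\ell+1}^*+\cdots+h_{\ell+j}^*.
\]
\end{thm}

The next example shows that the ranges of indices in Theorems~\ref{thm:gap} and~\ref{thm:allk} are best possible. For Theorem~\ref{thm:gap} this is already in \cite[Proposition~4.3]{Hig18}.

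\begin{ex}\label{ex:sharp}
Let $1\le j\le k-1$ and $a\ge1$. By Lemma~\ref{lem:join}, there is a lattice polytope with $h^*$-polynomial
\[
(1+at^j)(1+t^k)=1+at^j+t^k+at^{k+j}.
\]
It attains equality in \ref{allk:3}. As $a$ grows, so does $h_0^*+\cdots+h^*_{k-1}$, while $h_{k+j}^*$ is the only $h_i^*$ with $i\ge k$ that changes. Hence $h^*_{k+j}$ cannot be omitted from Theorem~\ref{thm:allk}. For large $a$, the truncation $1+at^j+t^k$ is not an $h^*$-polynomial by \cite[Theorem~1.1]{HNP09}. Hence the assumption $h_{k+j}^*=0$ cannot be omitted from Theorem~\ref{thm:gap}.
\end{ex}

We do not determine the value of $c_k$ for $k\ge3$, and Question~\ref{question} remains open for $k\ge4$. By Theorem~\ref{thm:gap}, an answer for $k=5$ would include a description of all $h^*$-polynomials of degree three.

\subsection{Organization of the paper}
Section~\ref{sec:known} reviews known inequalities and constructs the polytopes required by Theorem~\ref{thm:main}. In Section~\ref{sec:field} we read the $h^*$-vector off a filtration of a field, to which a linear version of Kneser's addition theorem applies. Theorems~\ref{thm:main} and~\ref{thm:allk} are proven in Section~\ref{sec:scott}, Theorem~\ref{thm:gap} in Section~\ref{sec:gap}, and Theorem~\ref{thm:stanley} in Section~\ref{sec:stanley}.

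\section{Known inequalities and realizable coefficients}\label{sec:known}

\subsection{Known inequalities}
Let $P$ have dimension $d$ and degree $s$. We write $\vol$ for the Euclidean volume in lattice coordinates, and $\Vol(P)=d!\vol(P)$. It is standard (see \cite{BR15}) that $h_P^*(1)=\Vol(P)$, and that $h_s^*$ is the number of interior lattice points of $(d+1-s)P$. Stanley \cite{Sta91} proved that
\begin{equation}\label{eq:stanley}
h_0^*+\cdots+h_j^*\le h_{s-j}^*+\cdots+h_s^*\qquad\text{for }0\le j\le s.
\end{equation}
Note that condition \eqref{main:4} of Theorem~\ref{thm:main} is the case $s=3$, $j=1$.

If $P=\widetilde P$, then Hofscheier--Katth\"an--Nill \cite[Theorem~1.4]{HKN17} proved that $h_1^*+\cdots+h_i^*\le h_{j+1}^*+\cdots+h_{j+i}^*$ for $i+j<s$. This fails for general $P$. It does yield Scott's inequality whenever $\widetilde P$ has degree at least three, although we will not need this.

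Haase--Nill--Payne \cite[Theorem~4.1]{HNP09} bounded $\Vol(P)$ by a multiple of $(h_s^*)^{\nu}$, where $\nu=(s^2+19s-4)/2$ and the factor depends only on $s$. Recently Tsuchiya \cite{Tsu26} obtained bounds that are linear in $h_s^*$, with small explicit constants, when $h_P^*(t)$ is a trinomial. In Proposition~\ref{prop:linear} we give a linear bound for all lattice polytopes, with a much larger constant.

\subsection{Realizing the first three coefficients}
We use two known constructions.

\begin{lem}[{\cite[Lemma~1.3]{HT09}, \cite[Theorem~2.5]{BH10}}]\label{lem:join}
A product of $h^*$-polynomials is an $h^*$-polynomial, namely that of the join. For all integers $s\ge1$ and $b\ge0$, the binomial $1+bt^s$ is the $h^*$-polynomial of a lattice simplex.
\end{lem}

Equality in condition \eqref{main:4} is attained by Lawrence prisms in a refined lattice. For $(a,b)=(8,1)$ the polynomial below is the one in \cite[Example~1.5]{BH18}.

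\begin{prop}\label{prop:prism}
Let $a,b$ be integers with $b\ge1$ and $a\ge2b-2$. Then there is a $5$-dimensional lattice polytope with $h^*$-polynomial $1+at+bt^2+(a+1-b)t^3$.
\end{prop}
\begin{proof}
Let $p\coloneqq2b-2\ge0$ and $q\coloneqq a+1-p\ge1$. We consider
\[
P\coloneqq\conv(\{\orig,\eb_1,\eb_2,\eb_3,\eb_4,q\eb_5,\eb_1+p\eb_5\})\subset\R^5
\]
with respect to $N\coloneqq\Z^5+\Z\cdot(\frac12,\frac12,\frac12,\frac12,0)$. A point $(y_1,\ldots,y_4,x)$ lies in $mP$ if and only if
\[
y_1,\ldots,y_4\ge0,\qquad y_0\coloneqq m-y_1-\cdots-y_4\ge0,\qquad0\le x\le qy_0+py_1.
\]
For a point of $\Z^5$, the vector $(y_0,\ldots,y_4)$ is any element of $\Z_{\ge0}^5$ with sum $m$, and there are $qy_0+py_1+1$ choices of $x$. For a point of $N\setminus\Z^5$ we have $y_0=z_0$ and $y_i=z_i+\frac12$ for $1\le i\le4$. Here $(z_0,\ldots,z_4)$ is any element of $\Z_{\ge0}^5$ with sum $m-2$, and there are $qz_0+pz_1+b$ choices of $x$. Now for every $r$,
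\[
\sum_{z\in\Z_{\ge0}^5}(qz_0+pz_1+r)\,t^{z_0+\cdots+z_4}=\frac{(p+q)t}{(1-t)^6}+\frac r{(1-t)^5}=\frac{r+(a+1-r)t}{(1-t)^6}.
\]
Taking $r=1$ and $r=b$ gives $h_P^*(t)=(1+at)+t^2\bigl(b+(a+1-b)t\bigr)$.
\end{proof}

\begin{prop}\label{prop:sufficient}
Let $(h_1^*,h_2^*,h_3^*)=(a,b,c)\in\Z_{\ge0}^3$ satisfy one of the conditions \eqref{main:1}--\eqref{main:4} of Theorem~\ref{thm:main}. Then some $h^*$-polynomial begins with $1+at+bt^2+ct^3$.
\end{prop}
\begin{proof}
If one of \eqref{main:1}--\eqref{main:3} holds, then $(1+at+bt^2)(1+ct^3)$ is an $h^*$-polynomial by Theorem~\ref{thm:degree2} and Lemma~\ref{lem:join}. Otherwise $b\ge1$ and $a>3b+3$, and $c'\coloneqq c-(a+1-b)$ is nonnegative by \eqref{main:4}. In this case we multiply the polynomial of Proposition~\ref{prop:prism} by $1+c't^3$.
\end{proof}

\section{The filtered field of a lattice polytope}\label{sec:field}

Our method builds on several earlier ideas. The Ehrhart ring was used as a Cohen--Macaulay domain by Stanley \cite{Sta91}. The splitting of the $h^*$-vector along the cosets of a coarser lattice comes from \cite{HKN16}. Additive number theory was brought to $h^*$-vectors by Stapledon \cite{Sta16}, who worked in the finite abelian groups attached to simplices. We replace such a group by a finite field extension, which is available for every lattice polytope. A related use of Kneser's theorem in function fields of curves appears in \cite{CZ24}.

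\subsection{Coarser lattices}
From now on we translate $P$ so that the origin is a vertex. In particular $iP\subset jP$ for $i\le j$. For $i\ge1$ let $N_i$ be the subgroup of $N$ generated by $iP\cap N$, and let $P^{(i)}$ denote $P$ regarded with respect to $N_i$. Thus $P^{(1)}=\widetilde P$. We abbreviate
\[
H_i\coloneqq h_0^*+\cdots+h_i^*,
\]
with $H_i=0$ for $i<0$.

Fix a lattice $N'$ with $N_1\subset N'\subset N$, and let $P'$ be $P$ regarded with respect to $N'$. The group $N/N'$ is finite. For a coset $\gamma\in N/N'$ we define
\begin{equation}\label{eq:coset}
h^\gamma(t)=\sum_{i\ge0}h_i^\gamma t^i\coloneqq(1-t)^{d+1}\sum_{i\ge0}|iP\cap\gamma|\,t^i.
\end{equation}
Then $h_P^*(t)=\sum_\gamma h^\gamma(t)$, and the zero coset gives $h^0(t)=h_{P'}^*(t)$. It is immediate from \eqref{eq:coset} that $h^\gamma(t)$ is divisible by $t^i$ if and only if $\gamma$ misses $jP$ for all $j<i$, and that in this case $h_i^\gamma=|iP\cap\gamma|$.

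\subsection{The filtration}
Let $R=\bigoplus_{i\ge0}R_i$ be the Ehrhart ring of $P$, so that $R_i$ is the $\C$-vector space with basis the monomials $x^uz^i$, $u\in iP\cap N$. It is a domain of dimension $d+1$, finite over $\C[R_1]$, and Cohen--Macaulay by Hochster's theorem \cite{Hoc72}. Hence there are algebraically independent $\theta_0,\ldots,\theta_d\in R_1$ such that $R$ is a finitely generated graded free module over $S\coloneqq\C[\theta_0,\ldots,\theta_d]$ (see \cite{BrH93}).

Let $F\subset K$ be the fraction fields of $S\subset R$. All subspaces and dimensions below are over $F$, unless we say otherwise. For subspaces $A,B\subset K$, we write $AB$ for the span of the products $ab$ with $a\in A$, $b\in B$, and $F(A)$ for the subfield generated by $F$ and $A$.

Let $V_i\subset K$ be the span of the monomials of $R$ of degree at most $i$, so that $V_i=0$ for $i<0$. Clearly
\begin{equation}\label{eq:mult}
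1\in V_0\subset V_1\subset\cdots\qquad\text{and}\qquad V_iV_j\subset V_{i+j}.
\end{equation}
For $\gamma\in N/N'$, let $R^\gamma$ be the $\C$-span of the monomials $x^uz^i\in R$ with $u\in\gamma$. Let $K^\gamma$ be the $F$-span of $R^\gamma$, and put $V_i^\gamma\coloneqq V_i\cap K^\gamma$.

\begin{prop}\label{prop:dictionary}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{dict:a} Each $h^\gamma(t)$ is a polynomial with nonnegative coefficients, and
\[
\dim V_i^\gamma=h_0^\gamma+\cdots+h_i^\gamma,\qquad\dim V_i=H_i.
\]
\item\label{dict:b} $K^0$ is a subfield of $K$, and each $K^\gamma$ is a one-dimensional vector space over $K^0$. Moreover, $h^\gamma(1)=\dim K^\gamma=\Vol(P')$.
\item\label{dict:c} If $N'=N_i$, then $K^0=F(V_i)$.
\end{enumerate}
\end{prop}
\begin{proof}
\ref{dict:a} We have $S\subset R^0$, because $P\cap N\subset N'$. So $R=\bigoplus_\gamma R^\gamma$ is a decomposition of graded $S$-modules. A graded direct summand of a finitely generated graded free $S$-module is graded free, so we may choose a homogeneous $S$-basis $\mathcal B^\gamma$ of each $R^\gamma$. Comparing Hilbert series, $h_i^\gamma$ is the number of elements of degree $i$ in $\mathcal B^\gamma$.

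The $F$-span of $R$ is a domain of finite dimension over $F$, hence a field, hence equal to $K$. Therefore $\mathcal B\coloneqq\bigcup_\gamma\mathcal B^\gamma$ is a basis of $K$, and $\mathcal B^\gamma$ is a basis of $K^\gamma$. A homogeneous element of $R$ of degree at most $i$ is an $S$-linear combination of elements of $\mathcal B$ of degree at most $i$. So these elements form a basis of $V_i$, and those among them that lie in $\mathcal B^\gamma$ form a basis of $V_i^\gamma$.

\ref{dict:b} We have $K^\gamma K^\delta\subset K^{\gamma+\delta}$. In particular $K^0$ is a domain of finite dimension over $F$, hence a field. Since $P$ is full-dimensional, every coset $\gamma$ meets $iP$ for large $i$, so $R^\gamma$ contains a monomial. Multiplication by this monomial embeds $K^\delta$ into $K^{\gamma+\delta}$ for each $\delta$. Hence all the spaces $K^\gamma$ have the same dimension as $K^0$, which is $h^0(1)=\Vol(P')$.

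\ref{dict:c} The field $K^0$ contains $V_i$ by the definition of $N_i$. Conversely, $F(V_i)$ contains $z$ and all $x^uz^i$ with $u\in iP\cap N$. So it contains $x^uz^j$ for all $u\in N_i$ and $j\in\Z$, and thus it contains $K^0$.
\end{proof}

In particular,
\begin{equation}\label{eq:monotone}
0\le h_i^\gamma\le h_i^*\qquad\text{for all }\gamma\text{ and }i.
\end{equation}

\subsection{Kneser's theorem for fields}
The \emph{stabilizer} of a nonzero subspace $W\subset K$ is $\{y\in K:yW\subset W\}$. It is a subring of $K$ containing $F$, and therefore a field.

\begin{thm}[Hou--Leung--Xiang \cite{HLX02}; see also \cite{BSZ18}]\label{thm:kneser}
Let $F\subset K$ be a finite separable field extension, let $A,B\subset K$ be nonzero $F$-subspaces, and let $E$ be the stabilizer of $AB$. Then $\dim AB\ge\dim A+\dim B-\dim E$.
\end{thm}

Our extension has characteristic zero, so the theorem applies. Since $(AE)(BE)=AB$, it gives
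\begin{equation}\label{eq:kneser}
\dim AB\ge\dim AE+\dim BE-\dim E.
\end{equation}
We need two consequences. They are field analogues of classical results of Olson and of Kemperman--Scherk, and closely related statements are due to Eliahou--Lecouvey \cite{EL09}. We include proofs in the form we use.

\begin{lem}\label{lem:doubling}
Let $A\subset K$ be a subspace containing $1$. Then $AA=F(A)$ or $\dim AA\ge\frac32\dim A$.
\end{lem}
\begin{proof}
Let $E$ be the stabilizer of $AA$. As $1\in AA$, we have $E\subset AA$. If $A\subset E$, then $AA=E$ is a field between $A$ and $F(A)$, so $AA=F(A)$. Otherwise $AE$ has dimension at least two over $E$. Then $\dim E\le\frac12\dim AE$, and \eqref{eq:kneser} yields $\dim AA\ge\frac32\dim AE\ge\frac32\dim A$.
\end{proof}

\begin{lem}\label{lem:growth}
Let $A$ and $B'\subset B$ be subspaces of $K$ with $AB'\ne AB$. Then $\dim AB\ge\dim A+\dim B'$.
\end{lem}
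\begin{proof}
The hypothesis forces $A,B\ne0$. Let $E$ be the stabilizer of $AB$, and suppose that $\dim AB<\dim A+\dim B'$. Then \eqref{eq:kneser} gives
\[
\dim(AE/A)+\dim(BE/B')<\dim E.
\]
Take any $a\in A$ and $b\in B$, and put
\[
X\coloneqq\{\xi\in E:a\xi\in A\},\qquad Y\coloneqq\{\eta\in E:b\eta\in B'\}.
\]
These are the kernels of linear maps $E\to AE/A$ and $E\to BE/B'$, so $\dim X+\dim Y>\dim E$.

It follows that $XY=E$. Indeed, if a nonzero linear form $\lambda\colon E\to F$ vanished on $XY$, then $X$ and $Y$ would be orthogonal for the nondegenerate bilinear form $(\xi,\eta)\mapsto\lambda(\xi\eta)$ on $E$, which their dimensions forbid. Hence $1=\sum_i\xi_i\eta_i$ with $\xi_i\in X$ and $\eta_i\in Y$, and so $ab=\sum_i(a\xi_i)(b\eta_i)\in AB'$. Thus $AB=AB'$, a contradiction.
\end{proof}

\section{Scott-type inequalities}\label{sec:scott}

\subsection{Reduction to bounded degree}
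The next proposition is the common source of Theorems~\ref{thm:main} and~\ref{thm:allk}.

\begin{prop}\label{prop:reduction}
Let $P$ be a lattice polytope and let $k\ge2$. Then at least one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{red:A} $H_{k-1}\le h_k^*+\cdots+h_{2k-1}^*$;
\item\label{red:B} $H_{k-1}\le2\,(h_k^*+\cdots+h_{2k-2}^*)$;
\item\label{red:C} $P^{(k-1)}$ has degree at most $2k-2$, and $h_i^*(P^{(k-1)})=h_i^*(P)$ for all $i\le k$.
\end{enumerate}
\end{prop}
\begin{proof}
We take $N'=N_{k-1}$, so that $K^0=F(V_{k-1})$ by Proposition~\ref{prop:dictionary}\ref{dict:c}. A coset $\gamma\ne0$ misses $(k-1)P$, and therefore $h_i^\gamma=0$ for $i<k$.

Suppose first that some coset $\gamma\ne0$ meets $kP$. Then $R^\gamma$ contains a monomial $\chi$ of degree $k$, and $\chi V_{k-1}\subset V_{2k-1}^\gamma$. Taking dimensions,
\[
H_{k-1}\le h_k^\gamma+\cdots+h_{2k-1}^\gamma,
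\]
and \ref{red:A} follows from \eqref{eq:monotone}.

Now suppose that no coset $\gamma\ne0$ meets $kP$. Then $h_i^*(P^{(k-1)})=h_i^0=h_i^*(P)$ for $i\le k$. We apply Lemma~\ref{lem:doubling} to $A=V_{k-1}$, noting that $AA\subset V_{2k-2}$. If $\dim AA\ge\frac32\dim A$, then $H_{2k-2}\ge\frac32H_{k-1}$, which is \ref{red:B}. Otherwise $AA=K^0$, so $V_{2k-2}^0=K^0$. This says that $h_0^0+\cdots+h_{2k-2}^0=h^0(1)$. Hence $h^0(t)$ has degree at most $2k-2$, and \ref{red:C} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are sufficient by Proposition~\ref{prop:sufficient}. For their necessity, apply Proposition~\ref{prop:reduction} with $k=2$. Case \ref{red:A} is condition \eqref{main:4}. Case \ref{red:B} reads $h_1^*+1\le2h_2^*$, which implies \eqref{main:2}. In case \ref{red:C} we have $h^*_{\widetilde P}(t)=1+h_1^*t+h_2^*t^2$, so one of \eqref{main:1}--\eqref{main:3} holds by Theorem~\ref{thm:degree2}.

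Finally, if \eqref{main:3} holds and \eqref{main:4} fails, then \ref{red:A} and \ref{red:B} both fail. Hence $h^*_{\widetilde P}(t)=1+7t+t^2$, and the last assertion follows from Theorem~\ref{thm:degree2}.
\end{proof}

\subsection{A linear volume bound}
To see that $c_k$ is finite, we need a volume bound that is linear in the leading coefficient. Let $\Delta_m\coloneqq\conv(\{\orig,\eb_1,\ldots,\eb_m\})$. The \emph{Cayley sum} of lattice polytopes $P_0,\ldots,P_m\subset\R^q$ is the convex hull of $P_0\times\{\orig\}$ and $P_1\times\{\eb_1\},\ldots,P_m\times\{\eb_m\}$ in $\R^q\times\R^m$.

\begin{thm}[{\cite[Theorem~1.2]{HNP09}}]\label{thm:cayley}
A lattice polytope of degree $s\ge1$ is unimodularly equivalent to a Cayley sum of lattice polytopes in $\R^q$, for some $q\le(s^2+19s-4)/2$.
\end{thm}

\begin{thm}[Pikhurko \cite{Pik01}]\label{thm:pikhurko}
A $q$-dimensional lattice polytope with exactly $n\ge1$ interior lattice points has Euclidean volume at most $(8q)^q\,15^{q2^{2q+1}}n$.
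\end{thm}

The following proof is that of \cite[Theorem~4.1]{HNP09} with one change: we compare mixed volumes where Haase, Nill and Payne compare widths. This lowers the exponent of $h_s^*$ to one.

\begin{prop}\label{prop:linear}
Let $P$ be a lattice polytope of degree $s\ge1$, and put $\nu=(s^2+19s-4)/2$. Then
\[
\Vol(P)\le\beta_s\,h_s^*,\qquad\text{where }\beta_s\coloneqq\nu!\,(8\nu)^\nu\,15^{\nu2^{2\nu+1}}.
\]
\end{prop}
\begin{proof}
By Theorem~\ref{thm:cayley} we may assume that $P$ is the Cayley sum of $P_0,\ldots,P_m\subset\R^q$, with $d=q+m$ and $q\le\nu$. We have $q\ge1$, as $P$ is not a unimodular simplex. We describe a point of $r\Delta_m$ by its coordinates $\lambda_1,\ldots,\lambda_m$ together with $\lambda_0\coloneqq r-\lambda_1-\cdots-\lambda_m$. The fibre of $rP$ over this point is the Minkowski sum $P_\lambda\coloneqq\lambda_0P_0+\cdots+\lambda_mP_m$.

Let $r=d+1-s$, and choose one of the $h_s^*$ interior lattice points of $rP$. It lies over an interior lattice point $\mu$ of $r\Delta_m$, so $\mu_0,\ldots,\mu_m$ are positive integers. The subspace $\R^q\times\{\mu\}$ meets the interior of $rP$. By convexity, the interior of $P_\mu$ in $\R^q$ is therefore the fibre over $\mu$ of the interior of $rP$. Thus $P_\mu$ is a $q$-dimensional lattice polytope with at least one and at most $h_s^*$ interior lattice points. By Theorem~\ref{thm:pikhurko}, $q!\vol(P_\mu)\le\beta_sh_s^*$.

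By Minkowski's theorem on mixed volumes, $\vol(P_\lambda)=\sum_\alpha w_\alpha\lambda_0^{\alpha_0}\cdots\lambda_m^{\alpha_m}$ with $w_\alpha\ge0$, where $\alpha$ runs over the elements of $\Z_{\ge0}^{m+1}$ with sum $q$. The integral of $\lambda_0^{\alpha_0}\cdots\lambda_m^{\alpha_m}$ over $\Delta_m$ is $\alpha_0!\cdots\alpha_m!/d!$. Since all $\mu_i\ge1$, we conclude that
\[
\Vol(P)=d!\int_{\Delta_m}\vol(P_\lambda)\,d\lambda=\sum_\alpha w_\alpha\,\alpha_0!\cdots\alpha_m!\le q!\sum_\alpha w_\alpha\le q!\vol(P_\mu)\le\beta_sh_s^*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allk}]
A polytope $Q$ as in \eqref{eq:ck} has degree $s$ with $k\le s\le2k-2$. The numerator in \eqref{eq:ck} is at most $\Vol(Q)$ and the denominator is at least $h_s^*(Q)$. So $c_k\le\beta_{2k-2}$ by Proposition~\ref{prop:linear}. On the other hand, $(k+1)\Delta_k$ has one interior lattice point and normalized volume $(k+1)^k$, so $c_k\ge(k+1)^k-1>2$.

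Let $P$ be a lattice polytope with $h_k^*\ne0$, and apply Proposition~\ref{prop:reduction}. Case \ref{red:A} is \ref{allk:3}, and case \ref{red:B} implies \ref{allk:2}. In case \ref{red:C}, the polytope $Q=P^{(k-1)}$ is one of those in \eqref{eq:ck}. Using \eqref{eq:monotone} we get
\[
H_{k-1}=\sum_{i=0}^{k-1}h_i^*(Q)\le c_k\sum_{i=k}^{2k-2}h_i^*(Q)\le c_k\sum_{i=k}^{2k-2}h_i^*,
\]
which is \ref{allk:2}.

Lastly, let $c<c_k$, and choose $Q$ whose ratio in \eqref{eq:ck} exceeds $\max(c,1)$. Since $h_{2k-1}^*(Q)=0$, this polytope violates \ref{allk:1}, \ref{allk:3}, and \ref{allk:2} with the constant $c$.
\end{proof}

\section{The case of a gap}\label{sec:gap}

For simplices with $h_{k+1}^*=\cdots=h_{2k}^*=0$, Higashitani \cite{Hig18} showed that the elements of height at most $k$ in the group of the simplex form a subgroup. We prove a similar statement for cosets. An extra counting argument makes up for the missing assumption on $h_{2k}^*$.

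\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We take $N'=N_{k-1}$ and put $v\coloneqq\Vol(P^{(k-1)})$. Let $\Gamma\subset N/N'$ be the set of cosets that meet $kP$. It contains the zero coset.

By assumption $H_{2k-1}=H_k$, so $V_{2k-1}=V_k$. Then \eqref{eq:mult} gives $V_{k-1}V_k\subset V_k$. Hence the stabilizer of $V_k$ contains $F(V_{k-1})=K^0$. So $V_k^\gamma$ is a $K^0$-subspace of $K^\gamma$, and by Proposition~\ref{prop:dictionary}\ref{dict:b} it is either $0$ or $K^\gamma$. We distinguish two cases.
\begin{itemize}
\item If $\gamma\in\Gamma$, then $V_k^\gamma\ne0$. So $V_k^\gamma=K^\gamma$, and $h^\gamma(t)$ has degree at most $k$. If moreover $\gamma\ne0$, then $\gamma$ misses $(k-1)P$, and therefore
\begin{equation}\label{eq:low}
h^\gamma(t)=vt^k\qquad\text{and}\qquad|kP\cap\gamma|=v.
\end{equation}
\item If $\gamma\notin\Gamma$, then $h_i^\gamma=0$ for $i\le k$. The same holds for $k<i<2k$, by \eqref{eq:monotone} and the assumption. So $h^\gamma(t)$ is divisible by $t^{2k}$, and therefore
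\begin{equation}\label{eq:high}
|2kP\cap\gamma|=h_{2k}^\gamma\le h^\gamma(1)=v.
\end{equation}
\end{itemize}
In particular,
\begin{equation}\label{eq:truncation}
\sum_{i=0}^kh_i^*t^i=\sum_{\gamma\in\Gamma}h^\gamma(t).
\end{equation}

If $v=1$, then $h^0(t)=1$, and \eqref{eq:truncation} equals $1+h_k^*t^k$ by \eqref{eq:low}. This is an $h^*$-polynomial by Lemma~\ref{lem:join}.

Let $v\ge2$. We claim that $\Gamma$ is closed under addition. Let $\gamma,\delta\in\Gamma$ be nonzero. By \eqref{eq:low}, the sets $X\coloneqq kP\cap\gamma$ and $Y\coloneqq kP\cap\delta$ have $v$ elements each. Order them lexicographically as $\xi_1<\cdots<\xi_v$ and $\eta_1<\cdots<\eta_v$. Then
\[
\xi_1+\eta_1<\cdots<\xi_v+\eta_1<\xi_v+\eta_2<\cdots<\xi_v+\eta_v
\]
are $2v-1>v$ distinct points of $2kP\cap(\gamma+\delta)$. So \eqref{eq:high} fails for $\gamma+\delta$, which proves that $\gamma+\delta\in\Gamma$.

Hence $\Gamma$ is a subgroup of the finite group $N/N'$. The union of its cosets is a lattice which contains $kP\cap N$ and is contained in $N_k$, so it equals $N_k$. By \eqref{eq:truncation}, $\sum_{i=0}^kh_i^*t^i$ is the $h^*$-polynomial of $P^{(k)}$.
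\end{proof}

If $P$ is a simplex, the polytope obtained in this proof is a simplex too. The binomial case has to be set apart, as the following example shows.

\begin{ex}
By Lemma~\ref{lem:join}, there is a lattice polytope $P$ with $h_P^*(t)=(1+t^k)^2=1+2t^k+t^{2k}$. The normalized volume of $P$ with respect to any sublattice containing its vertices divides $4$. So no such sublattice gives the $h^*$-polynomial $1+2t^k$.
\end{ex}

\section{Stanley-type inequalities}\label{sec:stanley}

\begin{proof}[Proof of Theorem~\ref{thm:stanley}]
Since $h_k^*\ne0$, we have $V_{k-1}\ne V_k$. Together with \eqref{eq:mult}, this gives
\[
V_jV_{k-j-1}\subset V_{k-1}\subsetneq V_k\subset V_jV_k.
\]
So there is an integer $\ell$ with $k-j\le\ell\le k$ and $V_jV_{\ell-1}\ne V_jV_\ell$. Necessarily $\ell\ge0$. Lemma~\ref{lem:growth}, applied to $A=V_j$, $B'=V_{\ell-1}$ and $B=V_\ell$, yields
\[
H_{\ell+j}=\dim V_{\ell+j}\ge\dim V_jV_\ell\ge H_j+H_{\ell-1}.
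\]
Subtracting $H_{\ell-1}$ gives the desired inequality.
\end{proof}

For $j=1$, the theorem says that $h_1^*+1\le h_k^*+\max(h_{k-1}^*,h_{k+1}^*)$ whenever $k\ge1$ and $h_k^*\ne0$. The proof makes no use of monomials. It applies equally to the $h$-vector of any Cohen--Macaulay graded domain $R$ with $R_0=\C$ that is finite over $\C[R_1]$.

Our last example shows that Theorem~\ref{thm:stanley} is sharp, and that each of the allowed values of $k-\ell$ is needed.

\begin{ex}
Let $j\ge1$ and $m>2j$. By Lemma~\ref{lem:join}, there is a lattice polytope with $h^*$-polynomial $(1+t)^j(1+t^m)$. Here $h_0^*+\cdots+h_j^*=2^j$, and $h_k^*\ne0$ for $m\le k\le m+j$. For each such $k$, the only value of $\ell$ that satisfies the conclusion of Theorem~\ref{thm:stanley} is $\ell=m$, and it gives equality.
\end{ex}

\end{document}
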